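\documentclass[10pt,oneside,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage{mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,linktocpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hs}{H_{\mathrm{sp}}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mm}{\mathfrak{m}}

\title[A short proof for groups of K3 type]{Finite abelian groups acting on rationally connected threefolds: a short proof for groups of K3 type}
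\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loginov, Pinardin and Zhang classified the finite abelian groups of K3 type that act on rationally connected threefolds. We give a short proof of their theorem which needs no databases and no computer calculations. It rests on an elementary congruence for the holomorphic Euler characteristic of a variety with an action of a large abelian $p$-group. The congruence also gives the sharp bound for abelian $p$-groups acting on rationally connected varieties of any dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All varieties in this paper are irreducible and defined over $\C$. We are concerned with finite abelian subgroups of the group $\Bir(X)$ of birational self-maps of a rationally connected variety~$X$. The basic example is the Cremona group $\Cr_n(\C)=\Bir(\PP^n)$. Its finite abelian subgroups are classically known for $n=1$, and were listed by Blanc \cite{Bl07} for $n=2$.

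For threefolds, the problem was taken up by Loginov \cite{Lo24}, who singled out three overlapping classes of finite abelian groups $G\subset\Bir(X)$ (the terminology is recalled in Section~\ref{subsec-mfs}).
\begin{enumerate}
\item
$G$ is of \emph{product type} if it is isomorphic to the product of a subgroup of $\Cr_1(\C)$ and a subgroup of $\Cr_2(\C)$.
\item
$G$ is of \emph{K3 type} if its quotient by some cyclic subgroup acts faithfully on a K3 surface.
\item
$G$ is of \emph{type} (3) if $X$ is $G$-birational to a $G\Q$-Fano threefold without anti-canonical divisors and, in addition, every rationally connected three-dimensional $G\Q$-Mori fiber space on which $G$ acts faithfully is a $G\Q$-Fano threefold without anti-canonical divisors.
\end{enumerate}
By \cite[Theorem 1.7]{Lo24}, every $G$ lies in one of these classes. Starting from there, Loginov, Pinardin and Zhang obtained the following theorem, which we reprove.

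\begin{thm}[{\cite[Theorem 1.5]{LPZ25}}]
\label{thm-main}
Suppose that $X$ is a rationally connected threefold, and that a finite abelian subgroup $G$ of $\Bir(X)$ is neither of product type nor of type~\textup{(3)}. Then, up to isomorphism, $G$ is one of
\[
(\Z/4)^4,\qquad (\Z/6)^3\times\Z/2,\qquad (\Z/6)^2\times(\Z/3)^2,\qquad (\Z/8)^2\times\Z/4\times\Z/2.
\]
\end{thm}

\begin{example}[{\cite[Example 1.8]{LPZ25}}]
All four groups occur. In the above order, they act diagonally on the Fermat hypersurfaces
\[
X_4\subset\PP^4,\qquad X_6\subset\PP(1,1,1,1,3),\qquad X'_6\subset\PP(1,1,1,2,2),\qquad X_8\subset\PP(1,1,1,2,4).
\]
\end{example}

The proof in \cite{LPZ25} begins with the reduction, taken from \cite{Lo24}, to a Fano threefold whose invariant anti-canonical divisors are K3 surfaces (Theorem~\ref{thm-reduction} below). It then combines the computer-assisted classification of groups acting on K3 surfaces and of their invariant lattices \cite{BH23}, a machine enumeration of baskets of terminal singularities, and a case by case study of the remaining baskets. Later Loginov studied the group $(\Z/4)^4$ in detail \cite{Lo26a}, and showed that type (3) contributes no further groups \cite{Lo26b}. The classification in \cite{Lo26b} takes Theorem~\ref{thm-main} as an input.

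We start from the same reduction as \cite{LPZ25} and replace everything that follows it. The only classification used after that point is Nikulin's list of symplectic abelian groups \cite{Nik80}.

For a finite abelian group $G$ with invariant factors $d_1\mid\ldots\mid d_s$, put
\[
c(G)=\sum_{i=1}^s\Bigl(1-\frac1{d_i}\Bigr).
\]
This is the \emph{complexity} of $G$ in the sense of \cite[Definition 1.1]{Lo26b}. Write $G=G_p\times G_{p'}$, where $G_p$ is the Sylow $p$-subgroup. Most of the case analysis is removed by the next result.

\begin{thm}
\label{thm-p-groups}
Suppose that $X$ is a rationally connected variety of dimension $n\geq1$, and that $G\subset\Bir(X)$ is finite and abelian. Then $c(G_p)\leq n$ for every prime $p$, and $c(G_p)=n$ is possible only if $G=G_p$.
\end{thm}

This answers \cite[Question 1.8]{Lo26b} for $p$-groups. The bound is sharp, since every finite abelian group with $c(G)\leq n$ acts faithfully on a rationally connected $n$-fold \cite[Proposition 1.7]{Lo26b}.

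The closest earlier result in arbitrary dimension is due to Koll\'ar and Zhuang \cite[Corollary~11]{KZh24}. They bound the rank of $G_p$ by $pn/(p-1)$, which is the inequality $c(G_p)\leq n$ for elementary abelian groups. Building on work of Haution \cite{Ha19}, they study the divisibility of $\chi(\OOO_X)$ by $p$ through Chern numbers and lengths of orbits. A congruence for Euler characteristics is also used in \cite[Section 4]{Lo26a}. We keep the idea of reducing $\chi(\OOO_X)$ modulo $p$, but compute it on the quotient, using the standard eigensheaf decomposition of an abelian cover (cf. \cite[\S3]{EV92}, \cite{Pa91}). The computation is of Chevalley--Warning type, and its algebra is that of Olson's theorem on zero sums in abelian $p$-groups \cite{Ol69}.

\subsection*{Sketch of proof of Theorem \ref{thm-main}}
Let $G$ be as in the theorem. Theorem~\ref{thm-p-groups} shows that $G$ is one of the two listed $2$-groups, unless it is large at two different primes. In the latter case, let $G$ act on a Fano threefold $X$ with an invariant K3 surface $S\in|-K_X|$. It acts on $S$ through a quotient $H=G/C$ with $C$ cyclic. The congruence behind Theorem~\ref{thm-p-groups}, together with Nikulin's list, forces $H$ to be $\Z/6\times(\Z/3)^2$ or $(\Z/6)^2\times\Z/2$. For these two groups the holomorphic Lefschetz formula on $S$ gives $h^0(-K_X)\geq2$. So the case $h^0(-K_X)=1$, which occupies \cite[Sections 7--10]{LPZ25}, does not arise. Finally, we borrow an observation from \cite[Lemma 6.2]{LPZ25}: the group $C$ acts faithfully on a second invariant K3 surface. Hence $|C|$ divides $6$, and this determines~$G$.

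\subsection*{Structure of the paper}
Section~\ref{sec-prelim} contains elementary lemmas and the reduction from \cite{Lo24}. The congruence and Theorem~\ref{thm-p-groups} are proved in Section~\ref{sec-congruence}. Section~\ref{sec-k3} deals with K3 surfaces, and Section~\ref{sec-proof} completes the proof of Theorem~\ref{thm-main}.

\section{Preliminaries}
\label{sec-prelim}
Our reference for singularities and for Kawamata--Viehweg vanishing is \cite{KM98}.

\subsection{Group actions}
By Cartan's lemma, a finite group action is linear in suitable analytic coordinates near a smooth fixed point. In particular, a faithful action remains faithful on the tangent space at such a point, and the fixed locus of each element is smooth there.

\begin{lem}
\label{lem-inertia}
Let a finite group $G$ act faithfully on a threefold $X$ with isolated singularities. For a surface $S\subset X$, let $C_S\subset G$ be the subgroup fixing $S$ pointwise. Then $C_S$ is cyclic. If two different surfaces $S$ and $S'$ have a common curve, then $C_S\cap C_{S'}$ is trivial.
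\end{lem}
\begin{proof}
The group $C_S$ acts faithfully on the normal line to $S$ at a general point, so it is cyclic. The fixed locus of a non-trivial element of $C_S\cap C_{S'}$ would be singular along the common curve. This is impossible, as that curve contains smooth points of $X$.
\end{proof}

\subsection{Finite abelian groups}
We abbreviate
\[
[d_1,\ldots,d_s]=\Z/d_1\times\ldots\times\Z/d_s,\qquad\text{always with}\quad 1<d_1\mid\ldots\mid d_s,
\]
and call $s$ the rank of this group. We write $A\preceq B$ if $A$ is isomorphic to a subgroup of~$B$. For a prime $p$ and $k\geq0$, the rank $r_{p,k}(A)$ of $p^kA_p$ is the number of invariant factors of $A$ divisible by $p^{k+1}$. Hence $A\preceq B$ if and only if $r_{p,k}(A)\leq r_{p,k}(B)$ for all $p$ and $k$. Equivalently, for each $j$, the $j$-th largest invariant factor of $A$ divides that of $B$. In this case $c(A)\leq c(B)$, with equality only if $A\simeq B$.

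\begin{lem}
\label{lem-drop}
Let $[d_1,\ldots,d_s]\preceq B$, and let $B'$ be either a quotient of $B$ by a cyclic subgroup, or a subgroup of $B$ with cyclic quotient. Then $[d_1,\ldots,d_{s-1}]\preceq B'$.
\end{lem}
\begin{proof}
The group $p^kB'_p$ is again a quotient of $p^kB_p$ by a cyclic subgroup, or a subgroup of it with cyclic quotient. So $r_{p,k}(B')\geq r_{p,k}(B)-1$. On the other hand, deleting $d_s$ from $[d_1,\ldots,d_s]$ lowers every non-zero $r_{p,k}$ by one.
\end{proof}

\subsection{Groups of product type}
The group $\Cr_1(\C)$ contains $[2,2]$ and all finite cyclic groups. The group $\Cr_2(\C)$ contains all finite abelian groups of rank at most $2$, and also the groups
\begin{equation}
\label{eq-three}
[2,2,2,2],\qquad [2,4,4],\qquad [3,3,3],
\end{equation}
which act on $\PP^1\times\PP^1$, on the double plane branched over the Fermat quartic, and on the Fermat cubic surface, respectively. Each group in \eqref{eq-three} has complexity $2$. The next lemma is an enumeration similar to \cite[Lemma 3.2]{Lo26b}.

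\begin{lem}
\label{lem-numerical}
Let $G$ be a finite abelian group which is not of product type. Assume that $c(G_p)\leq3$ for all primes $p$, with equality only if $G=G_p$. Then one of the following holds:
\begin{enumerate}
\item[(a)]
$G$ is isomorphic to $[4,4,4,4]$ or $[2,4,8,8]$;
\item[(b)]
for some prime $p$, the group $G_p$ contains $[2,2,2,2,2]$, $[2,4,4,4]$ or $[3,3,3,3]$, and $G_{p'}$ is not cyclic;
\item[(c)]
$[2,2\ell,2\ell,2\ell]\preceq G$ for some odd prime $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Groups of rank at most $3$ are of product type, so $G_p=[q_1,\ldots,q_s]$ with $s\geq4$ for some~$p$. Since $s(1-1/p)\leq c(G_p)\leq3$, either $p=3$ and $s=4$, or $p=2$ and $s\leq6$. We solve the inequality $\sum1/q_i\geq s-3$.

If $p=3$, it forces $q_3=3$. Let $p=2$. For $s=6$, all $q_i$ equal $2$. For $s=5$, we get $q_3=2$ and $1/q_4+1/q_5\geq1/2$. For $s=4$, either $q_2=2$, or all $q_i$ equal $4$, or $(q_1,q_2)=(2,4)$ and $1/q_3+1/q_4\geq1/4$. This leaves three possibilities.
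\begin{itemize}
\item
$G_p$ is $[2,2,2,2,2,2]$, $[2,2,2,4,4]$, $[4,4,4,4]$ or $[2,4,8,8]$. Then $c(G_p)=3$, so $G=G_p$. The first two groups are products of $[2,2]$ and a group from \eqref{eq-three}. Hence (a) holds.
\item
$G_p$ is $[2,2,2,2,q_5]$, $[2,4,4,q_4]$ or $[3,3,3,q_4]$. If $G_{p'}$ were cyclic, $G$ would be the product of a cyclic group and a group from \eqref{eq-three}. Hence (b) holds.
\item
$G_p=[2,2,q_3,q_4]$. If $G_{p'}$ had rank at most $2$, then $G$ would be the product of $[2,2]$ and a group of rank $2$. So $G$ contains $(\Z/\ell)^3$ for an odd prime $\ell$, and (c) holds.\qedhere
\end{itemize}
\end{proof}

\subsection{Mori fiber spaces}
\label{subsec-mfs}
Let a finite group $G$ act faithfully on a projective variety $X$ with terminal singularities, all of whose $G$-invariant Weil divisors are $\Q$-Cartier. An equivariant contraction $X\to Z$ is a \emph{$G\Q$-Mori fiber space} if $\dim Z<\dim X$, $\rho^G(X/Z)=1$, and $-K_X$ is relatively ample. When $Z$ is a point, $X$ is called a \emph{$G\Q$-Fano variety}. By regularization and the equivariant minimal model program, a rationally connected threefold with a finite group $G$ of birational self-maps is $G$-birational to a $G\Q$-Mori fiber space.

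The following reduction is established in the proof of \cite[Theorem 1.7]{Lo24}; see also the summary in the introduction of that paper. It is quoted in the same form in \cite[Section 11]{LPZ25}, and it is the only result from this series of papers on which our proofs depend.

\begin{thm}[{\cite{Lo24}}]
\label{thm-reduction}
Let $G$ be a finite abelian group which is not of product type, and let $X\to Z$ be a $G\Q$-Mori fiber space, where $X$ is a rationally connected threefold. Then $Z$ is a point. Moreover, for every $G$-invariant $S\in|-K_X|$ the pair $(X,S)$ is plt, and $S$ is a K3 surface with at worst du Val singularities.
\end{thm}

\section{Euler characteristic modulo \texorpdfstring{$p$}{p}}
\label{sec-congruence}
In this section, $X$ is any smooth projective variety of dimension $n\geq1$ with a faithful action of a finite abelian group $G$, and $p$ is a prime. For a character $\psi$ of $G_{p'}$, put
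\[
\chi_\psi(X)=\sum_i(-1)^i\dim\HH^i(X,\OOO_X)_\psi,
\]
where the subscript denotes the subspace on which $G_{p'}$ acts through $\psi$.

\begin{thm}
\label{thm-congruence}
If $c(G_p)\geq n$, then the residue of $\chi_\psi(X)$ modulo $p$ does not depend on~$\psi$. If $c(G_p)>n$, then this residue is zero.
\end{thm}
\begin{proof}
Write $G_p=[q_1,\ldots,q_s]$ and $q=q_s$.

\emph{Step 1. Passing to the quotient.}
By the normal basis theorem, the eigenspace in $\C(X)$ of each character of $G$ is one-dimensional over $\C(X)^G$. Choose eigenfunctions $u_1,\ldots,u_s$ whose characters have orders $q_1,\ldots,q_s$ and form a basis of the character group of $G/G_{p'}\simeq G_p$. For each $\psi$, choose a $G_p$-invariant eigenfunction $v_\psi$ on which $G_{p'}$ acts through $\psi$. Then every character of $G$ occurs exactly once among the functions
\[
w_{\psi,a}=v_\psi u_1^{a_1}\cdots u_s^{a_s},\qquad 0\leq a_i<q_i.
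\]
Let $Y$ be a smooth projective model of the field $\C(X)^G$ on which the divisors of all the invariant functions $u_i^{|G|}$ and $v_\psi^{|G|}$ are supported in a simple normal crossing divisor $D_1+\ldots+D_r$. Let $\pi\colon V\to Y$ be the normalization of $Y$ in $\C(X)$. It is \'etale outside $\bigcup D_j$. By Abhyankar's lemma, $V$ has quotient singularities, and these are rational \cite[Proposition 5.15]{KM98}. A common equivariant resolution of $X$ and $V$ therefore gives isomorphisms of $G$-modules
\[
\HH^i(X,\OOO_X)\simeq\HH^i(V,\OOO_V)\simeq\HH^i(Y,\pi_*\OOO_V).
\]

For an eigenfunction $w$, consider the $\Q$-divisor $\dv w=\frac1{|G|}\dv(w^{|G|})$ on $Y$. Let $h\in\C(Y)^\times$. By normality, $hw$ is regular over an open set $U\subset Y$ if and only if $(hw)^{|G|}$ is regular on $U$, that is, if and only if $\dv h+\lfloor\dv w\rfloor\geq0$ on $U$. So the corresponding eigensheaf of $\pi_*\OOO_V$ is isomorphic to $\OOO_Y(\lfloor\dv w\rfloor)$.

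Since $u_i^{q_i}$ is invariant, we can write
\[
\dv u_i=\sum_j\frac{e_{ij}}{q_i}D_j,\qquad \lfloor q\dv v_\psi\rfloor=\sum_jb_{\psi j}D_j
\]
with integers $e_{ij}$ and $b_{\psi j}$. As $\lfloor\beta\rfloor=\lfloor\lfloor q\beta\rfloor/q\rfloor$ for any real $\beta$, we obtain
\begin{equation}
\label{eq-sum}
\chi_\psi(X)=\sum_a\chi\Bigl(Y,\ \sum_j\Bigl\lfloor\frac{x_j(\psi,a)}q\Bigr\rfloor D_j\Bigr),
\qquad
x_j(\psi,a)=b_{\psi j}+\sum_i\frac q{q_i}e_{ij}a_i\in\Z.
\end{equation}

\emph{Step 2. Removing the integer parts.}
By Riemann--Roch, $\chi(Y,\sum t_jD_j)$ is a polynomial of degree at most $n$ in $t\in\Z^r$. It takes integer values, so
\[
\chi\Bigl(Y,\ \sum_jt_jD_j\Bigr)=\sum_{k_1+\ldots+k_r\leq n}\gamma_k\binom{t_1}{k_1}\cdots\binom{t_r}{k_r},\qquad\gamma_k\in\Z.
\]
Let $R=\F_p[[z_1,\ldots,z_r]]$, with maximal ideal $\mm$. Define a linear map $\Lambda\colon R\to\F_p$ by
\[
\Lambda(F)=\sum_{k_1+\ldots+k_r\leq n}\gamma_k\cdot\bigl(\text{coefficient of }z_1^{qk_1}\cdots z_r^{qk_r}\text{ in }F\bigr).
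\]
It vanishes on $\mm^{qn+1}$. For $x\in\Z$ and $t=\lfloor x/q\rfloor$, we have $(1+z)^x=(1+z^q)^t(1+z)^{x-qt}$ in $\F_p[[z]]$. The last factor is a polynomial of degree less than $q$ with constant term $1$. So the coefficient of $z^{qk}$ in $(1+z)^x$ is $\binom tk$; this is Lucas' congruence. It follows that for all $x_1,\ldots,x_r\in\Z$,
\begin{equation}
\label{eq-lucas}
\chi\Bigl(Y,\ \sum_j\Bigl\lfloor\frac{x_j}q\Bigr\rfloor D_j\Bigr)\equiv\Lambda\Bigl(\prod_j(1+z_j)^{x_j}\Bigr)\pmod p.
\end{equation}

\emph{Step 3. Summation.}
Put
\[
B_\psi=\prod_j(1+z_j)^{b_{\psi j}}\in1+\mm,\qquad T_i=\prod_j\bigl(1+z_j^{q/q_i}\bigr)^{e_{ij}}\in1+\mm^{q/q_i}.
\]
Then $\prod_j(1+z_j)^{x_j(\psi,a)}=B_\psi T_1^{a_1}\cdots T_s^{a_s}$. In characteristic $p$, one has the polynomial identity $1+T+\ldots+T^{q_i-1}=(T-1)^{q_i-1}$. Thus \eqref{eq-sum} and \eqref{eq-lucas} give
\[
\chi_\psi(X)\equiv\Lambda(B_\psi F)\pmod p,\qquad\text{where}\quad F=\prod_i(T_i-1)^{q_i-1}.
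\]
The series $F$ does not depend on $\psi$, and it vanishes to order at least $\sum_i(q_i-1)q/q_i=q\,c(G_p)$. If $c(G_p)\geq n$, then $(B_\psi-1)F\in\mm^{qn+1}$, so $\Lambda(B_\psi F)=\Lambda(F)$ for all $\psi$. If $c(G_p)>n$, then $F\in\mm^{qn+1}$ and $\Lambda(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-p-groups}]
After regularizing the action and resolving singularities, we may assume that $X$ is smooth and projective and that $G$ acts biregularly. Since $X$ is rationally connected, $\HH^i(X,\OOO_X)=0$ for $i>0$. So $\chi_\psi(X)$ equals $1$ for the trivial character and $0$ for all others. By Theorem~\ref{thm-congruence}, we have $c(G_p)\leq n$, and in the case of equality $G_{p'}$ has no non-trivial characters.
\end{proof}

\section{Abelian groups acting on K3 surfaces}
\label{sec-k3}
Let a finite abelian group $H$ act faithfully on a smooth projective K3 surface $S$. The elements that preserve a non-zero holomorphic $2$-form are called \emph{symplectic}. They form a subgroup $\Hs$, and $H/\Hs$ is cyclic. For a K3 surface with du Val singularities, these notions refer to its minimal resolution.

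\begin{thm}[{\cite{Nik80}, see also \cite[Chapter 15]{Hu16}}]
\label{thm-nikulin}
The group $\Hs$ is either cyclic of order at most~$8$, or one of
\[
[2,2],\quad[2,2,2],\quad[2,2,2,2],\quad[2,4],\quad[4,4],\quad[3,3],\quad[2,6].
\]
A symplectic automorphism of $S$ of order $2$, $3$ or $6$ has exactly $8$, $6$ or $2$ fixed points, respectively.
\end{thm}

\begin{proposition}
\label{prop-k3-groups}
In the above notation, the following holds.
\begin{enumerate}
\item
If $H_p$ contains one of the groups \eqref{eq-three} and $H\neq H_p$, then $p=3$, $H\simeq[3,3,6]$ and $\Hs\simeq[3,3]$.
\item
If $[2,2\ell,2\ell]\preceq H$ for an odd prime $\ell$, then $\ell=3$, $H\simeq[2,6,6]$ and $\Hs\simeq[2,6]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{lem-drop}, the group $\Hs$ contains $[2,2,2]$, $[2,4]$ or $[3,3]$, respectively. By Theorem~\ref{thm-nikulin}, it is a $p$-group. Hence $H_{p'}$ acts on the line $\HH^2(S,\OOO_S)$ through a non-trivial character~$\psi_0$. So $\chi_\psi(S)$ equals $1$ for the trivial character and for $\psi_0$, and equals $0$ for any other~$\psi$. Since $c(H_p)\geq2$, Theorem~\ref{thm-congruence} shows that there is no other $\psi$, and that $c(H_p)=2$. Thus $H_{p'}\simeq\Z/2$, so $p=3$ and $H_3\simeq[3,3,3]$. Finally, $\Hs\simeq[3,3]$ by Theorem~\ref{thm-nikulin}.

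(2) By Lemma~\ref{lem-drop}, we have $[2,2\ell]\preceq\Hs$. By Theorem~\ref{thm-nikulin}, $\ell=3$ and $\Hs\simeq[2,6]$. Then $k=|H/\Hs|$ is divisible by $6$, and we have to show that $k=6$. As in \cite{Mu88}, we compute the dimension of $W=\HH^2(S,\Q)^{\Hs}$ by averaging traces. By the topological Lefschetz formula, a non-trivial $g\in\Hs$ has trace $|\Fix(g)|-2$ on $\HH^2(S,\Q)$. The group $[2,6]$ has three elements of order~$2$, two of order $3$ and six of order $6$, so
\[
\dim W=\tfrac1{12}(22+3\cdot6+2\cdot4+6\cdot0)=4.
\]
A generator of $H/\Hs$ fixes an ample class in $W$, and it multiplies the class of the $2$-form in $W\otimes\C$ by a primitive $k$-th root of unity. Its characteristic polynomial on $W$ is rational, so $1+\varphi(k)\leq4$, where $\varphi$ is Euler's function. Hence $k=6$.
\end{proof}

For the two symplectic groups that have appeared, there is a non-vanishing result.

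\begin{proposition}
\label{prop-nonvanishing}
Let a group $\Gamma$ isomorphic to $[3,3]$ or $[2,6]$ act faithfully and symplectically on a K3 surface $S$ with at worst du Val singularities. Let $A$ be a $\Gamma$-invariant ample $\Q$-Cartier Weil divisor on $S$, not necessarily effective. Then $\HH^0(S,\OOO_S(A))\neq0$.
\end{proposition}
\begin{proof}
Let $f\colon\widetilde S\to S$ be the minimal resolution, and let $L=\OOO_{\widetilde S}(\lceil f^*A\rceil)$. The divisor $\lceil f^*A\rceil$ is $\Gamma$-invariant, so the action of $\Gamma$ on rational functions linearizes $L$. Its push-forward is $A$, so $\HH^0(\widetilde S,L)\subset\HH^0(S,\OOO_S(A))$. It is therefore enough to find $g\in\Gamma$ whose trace $\tr(g)$ on $\HH^0(\widetilde S,L)$ is non-zero.

Since $K_{\widetilde S}\sim0$ and $f^*A$ is nef and big, the higher cohomology of $L$ is zero by Kawamata--Viehweg vanishing. For a non-trivial $g\in\Gamma$, the holomorphic Lefschetz formula \cite{AB68} then reads
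\[
\tr(g)=\sum_{x\in\widetilde S,\ g(x)=x}\frac{\varepsilon(x)}{\det(1-dg_x)},
\]
where $\varepsilon(x)$ is the scalar by which $g$ acts on the fiber of $L$ at $x$. It is a root of unity of order dividing that of $g$. Since $\Gamma$ is abelian, it permutes the fixed points of $g$, and $\varepsilon$ is constant on each orbit. The stabilizer in $\Gamma$ of any point of $\widetilde S$ is a finite abelian subgroup of $\mathrm{SL}_2(\C)$, hence cyclic.

Let $\Gamma\simeq[3,3]$, and let $g$ have order $3$. Each of the six fixed points has stabilizer $\langle g\rangle$, so they form two orbits of length $3$. All the denominators equal $3$. Thus $\tr(g)$ is a sum of two cube roots of unity, which cannot vanish.

Let $\Gamma\simeq[2,6]$, and let $g$ have order $2$. Besides $\langle g\rangle$, exactly one cyclic subgroup contains $g$. It has order $6$, so it has two fixed points. Hence the eight fixed points of $g$ form one orbit of length $2$ and one of length $6$. All the denominators equal $4$. Thus $\tr(g)=(\pm2\pm6)/4\neq0$.
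\end{proof}

\section{Proof of the main result}
\label{sec-proof}
We first lift the section given by Proposition~\ref{prop-nonvanishing} to the threefold.

\begin{lem}
\label{lem-two-sections}
Let a finite abelian group $G$ act on a terminal Fano threefold $X$, preserving a K3 surface $S\in|-K_X|$ with at worst du Val singularities. Let $H$ be the image of $G$ in $\mathrm{Aut}(S)$. If $\Hs$ is isomorphic to $[3,3]$ or $[2,6]$, then $h^0(-K_X)\geq2$.
\end{lem}
\begin{proof}
The space of rational functions on $X$ of order at least $-1$ along $S$ is $G$-invariant, so it is spanned by eigenfunctions. Choose an eigenfunction $u$ of order exactly $-1$ along $S$. Then $D=S+\dv u$ is a $G$-invariant divisor with $D\sim-K_X$ whose support does not contain $S$. It is Cartier outside the finite set $\mathrm{Sing}(X)$, so it restricts to a Weil divisor $A$ on $S$. This divisor is $H$-invariant, $\Q$-Cartier and ample.

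The sheaves $\OOO_X(D)$ and $\OOO_X(D-S)\simeq\OOO_X$ are Cohen--Macaulay by \cite[Corollary 5.25]{KM98}. So their quotient is an $\OOO_S$-module of depth $2$ at all closed points of $S$. It agrees with $\OOO_S(A)$ outside a finite set, and hence everywhere. We get an exact sequence
\[
0\to\OOO_X\to\OOO_X(D)\to\OOO_S(A)\to0.
\]
By Kawamata--Viehweg vanishing, $\HH^1(X,\OOO_X)=0$. Thus $h^0(-K_X)=1+h^0(S,\OOO_S(A))$, which is at least $2$ by Proposition~\ref{prop-nonvanishing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem~\ref{thm-p-groups}, the group $G$ satisfies the assumptions of Lemma~\ref{lem-numerical}. Case (a) of that lemma gives the first and the last groups of Theorem~\ref{thm-main}. So assume that (b) or (c) holds.

The threefold $X$ is $G$-birational to a $G\Q$-Mori fiber space. Since $G$ is not of type (3), there is therefore a rationally connected three-dimensional $G\Q$-Mori fiber space which is not a Fano threefold with empty anti-canonical system. We rename it $X$. By Theorem~\ref{thm-reduction}, it is a $G\Q$-Fano threefold, and so $|-K_X|\neq\varnothing$. As $G$ is abelian, $\HH^0(X,-K_X)$ has a basis of eigenvectors, and each of them defines a $G$-invariant element of $|-K_X|$.

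Let $S\in|-K_X|$ be any $G$-invariant element. By Theorem~\ref{thm-reduction}, it is a K3 surface with at worst du Val singularities. The group $H=G/C_S$ acts faithfully on $S$ and on its minimal resolution, and $C_S$ is cyclic by Lemma~\ref{lem-inertia}.
\begin{itemize}
\item
In case (b), the group $H_p$ contains one of the groups \eqref{eq-three} by Lemma~\ref{lem-drop}, and $H\neq H_p$ because $G_{p'}$ is not cyclic. By Proposition~\ref{prop-k3-groups}(1), we have $p=3$, $H\simeq[3,3,6]$ and $\Hs\simeq[3,3]$. For primes $\ell\geq5$, the groups $G_\ell$ lie in $C_S$ and are cyclic. Hence $G_2$ is not cyclic, and $[3,3,6,6]\preceq G$.
\item
In case (c), we have $[2,2\ell,2\ell]\preceq H$ by Lemma~\ref{lem-drop}. By Proposition~\ref{prop-k3-groups}(2), we have $\ell=3$, $H\simeq[2,6,6]$ and $\Hs\simeq[2,6]$. In particular, $[2,6,6,6]\preceq G$.
\end{itemize}
In both cases $H$ has exponent $6$, and $H\times\Z/6\preceq G$.

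By Lemma~\ref{lem-two-sections}, there is a second $G$-invariant element $S'\in|-K_X|$. The above applies to $S'$ as well, so $G/C_{S'}$ has exponent $6$. Since $S'$ is ample, $S\cap S'$ contains a curve. By Lemma~\ref{lem-inertia}, the cyclic group $C_S$ embeds into $G/C_{S'}$. Hence $|C_S|\leq6$ and $|G|\leq6|H|$. We conclude that $G\simeq H\times\Z/6$, that is, $G$ is isomorphic to $(\Z/6)^2\times(\Z/3)^2$ or to $(\Z/6)^3\times\Z/2$.
\end{proof}

\end{document}
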